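# Ghosts and complex characteristics in $f(\text{Lovelock})$ gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $n+1$ form of $f(\text{Lovelock})$ gravity is known when the Hessian of $f$ is invertible, but the solvability of the constraints and the well-posedness of the evolution were left open. We study both, for a Hessian of any constant rank $r$. Every non-characteristic 2-jet satisfying the field equations extends to an analytic solution. If $r\ge2$, then in every dimension, at any coupling and on every non-characteristic background, some mode has a non-real speed or fails to have positive energy. At weak coupling we find non-real speeds and deduce Hadamard ill-posedness. This happens for generic curvature in even-dimensional $f(\mathrm R,\text{Gauss-Bonnet})$ gravity, and near the vacua of all non-degenerate theories. A four-dimensional example shows that the speeds can all be real at strong coupling.

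## 1 Introduction

General Relativity (GR) has a well-posed Cauchy problem, and its waves carry positive energy. A modified theory meant for strong fields should be tested against both properties. The $f(\text{Lovelock})$ theories [2], which contain the $f(\mathrm R)$ and Lovelock theories, are natural candidates for this test.

Lachaume [1] split their field equations into constraints and dynamical equations, assuming that the Hessian of $f$ is invertible. He left open whether the constraints can be solved and whether the evolution is well posed. We show that the rank $r$ of the Hessian is decisive. Theories with $r\ge 2$, which include all those of [1], are never ghost-free on a non-characteristic background. At weak coupling we prove that they are ill-posed on large classes of backgrounds.

Section 2 reviews earlier work. Section 3 gives the field equations and their principal symbol, and Section 4 the $n+1$ formalism. Section 5 contains the calculations, and Section 6 gathers the results and applications. Section 7 concludes. Two longer proofs are in the Appendix.

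## 2 The Cauchy problem

### 2.1 The Cauchy problem for GR and Lovelock theories

Well-posedness of GR is due to Choquet-Bruhat [3], who also treated analytic data for Gauss-Bonnet gravity [4]. Lovelock theories can lose hyperbolicity at large curvature [5]. At weak coupling, Kovács and Reall [6] gave a well-posed formulation of the Lovelock theories and of the four-dimensional Horndeski theories. Reall [7] developed the gauge-invariant treatment of characteristics that we use below.

### 2.2 The Cauchy problem for $f(\text{Lovelock})$ theories

Bueno et al. [2] showed that these theories are scalar-tensor theories with $r$ scalars, and counted their degrees of freedom. The results closest to ours concern four-dimensional $f(\mathrm R,\text{Gauss-Bonnet})$ gravity with invertible Hessian. A ghost was found on axisymmetric Kasner-type backgrounds by De Felice and Tanaka [8], and on static spherical ones by De Felice, Suyama and Tanaka [9]. Both proofs rest on the symmetry of the background. Here we assume no symmetry, and we allow any dimension and any rank.

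## 3 $f(\text{Lovelock})$ field equations

### 3.1 Notations

Space-time has dimension $n+1\ge4$, metric $g$ of signature $(-,+,\dots,+)$, connection $D$ and curvature tensor $R$. There is no matter. We identify vectors with covectors, and write
$$|\xi|^2=g(\xi,\xi),\qquad \Xi=\xi\otimes\xi,\qquad X\odot Y=X\otimes Y+Y\otimes X,\qquad N=\tfrac{n(n+1)}2 .$$

The bracket $\langle A_1\cdots A_s\rangle$ denotes the complete contraction of its factors with the generalised Kronecker symbol. A two-index factor enters as $h^\mu_\nu$, and a curvature factor as $\frac12A^{\mu\nu}_{\rho\sigma}$. This is the calculus of double forms [10].

The Lovelock products are $\mathbb R_p=\langle R^p\rangle$, for $1\le p\le p_n=\lfloor\frac{n+1}2\rfloor$, and $\langle hh\rangle=(\operatorname{tr}h)^2-\operatorname{tr}h^2$. A product of two symmetric tensors counts as a curvature tensor, $gg$ being the one of constant curvature $1$. We use three rules.

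- **(B1)** A bracket vanishes if the same vector occurs twice among the upper indices, or twice among the lower ones.
- **(B2)** If $\Omega$ has $q$ upper indices, then $\langle g\,\Omega\rangle=(n+1-q)\langle\Omega\rangle$.
- **(B3)** If $|\xi|^2\neq0$, then $\langle\Xi\,\Omega\rangle$ is $|\xi|^2$ times the bracket of $\Omega$ restricted to $\xi^\perp$.

### 3.2 The field equations

Let $f(\mathbb R_1,\dots,\mathbb R_{p_n})$ be analytic, with Hessian of constant rank $r$. Set $\phi_p=\partial f/\partial\mathbb R_p$ and $V=\sum\phi_p\mathbb R_p-f$. By [2, §3], these are locally functions of $r$ variables $\chi^a$, and the theory is equivalent to the one with Lagrangian $\sum\phi_p(\chi)\mathbb R_p-V(\chi)$. In bracket form, the covariant field equations of [1,2] read
$$\mathcal E(h):=\sum_p\Big[\phi_p\langle R^p\,h\rangle-2p\langle R^{p-1}\,D^2\phi_p\,h\rangle\Big]-V\operatorname{tr}h=0\quad\text{for all symmetric }h,\tag{1}$$
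$$\mathcal E_a:=\sum_p\partial_a\phi_p\,\mathbb R_p-\partial_aV=0.\tag{2}$$

A **background** is a 2-jet of $(g,\chi)$ at a point which satisfies (1) and (2).

We call $f$ **non-degenerate of order $r$** if it depends only on $\mathbb R_1,\dots,\mathbb R_r$ and has invertible Hessian in these variables. We then take $\chi^p=\phi_p$. The case of [1] is $r=p_n$, and $f(\mathrm R,\text{Gauss-Bonnet})$ gravity is $r=2$.

For such $f$, one obtains a background by choosing freely the curvature (within the domain of $f$), the gradients $D\phi_p$, and $D^2\phi_2,\dots,D^2\phi_r$. Indeed (2) fixes the $\phi_p$. Then (1) determines $D^2\phi_1$, which enters only through $-2\langle D^2\phi_1\,h\rangle$.

### 3.3 The principal symbol

For a perturbation $(\delta g,\delta\chi)=(h,\psi)$, replace $\partial_\mu\partial_\nu$ by $\xi_\mu\xi_\nu$. At principal order, $\delta R=-\Xi h$ and $\delta(D^2\phi_p)=\partial_a\phi_p\,\psi^a\,\Xi$. The symbol of $-(\mathcal E,2\mathcal E_a)$ is therefore the symmetric bilinear form with quadratic form
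$$\mathcal P(\xi)(h,\psi)=\langle\mathbf B\,\Xi\,hh\rangle+4\psi^a\langle\mathbf P_a\,\Xi\,h\rangle,\tag{3}$$
where
$$\mathbf B=\sum_p\big[p\,\phi_pR^{p-1}-2p(p-1)R^{p-2}D^2\phi_p\big],\qquad \mathbf P_a=\sum_pp\,\partial_a\phi_p\,R^{p-1}.$$
There is no term quadratic in $\psi$.

We write $\langle\mathbf P_a\,\Xi\,h\rangle=\operatorname{tr}(\pi_ah)$, where $\pi_a(\xi)=P_a(\cdot,\xi,\cdot,\xi)$ and $P_a$ is an algebraic curvature tensor. For $\mathbf P=1$ we get $P=gg$. For $\mathbf P=R$, the tensor $P$ is obtained by multiplying the Weyl, trace-free Ricci and scalar parts of $R$ by $2$, $-2(n-2)$ and $(n-1)(n-2)$. This map $R\mapsto P$ is invertible.

By (B1), the gauge modes $h=\xi\odot X$ lie in the kernel of $\mathcal P(\xi)$. If $g(\xi,z)\ne0$, the space
$$\mathcal V_z=\{(h,\psi):h(z,\cdot)=0\},\qquad \dim\mathcal V_z=N+r,$$
is a complement to them. Passing from $\mathcal V_z$ to $\mathcal V_{z'}$ has determinant proportional to $\big(g(\xi,z)/g(\xi,z')\big)^{n+1}$. Hence, up to a constant depending on the basis,
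$$\det\mathcal P(\xi)|_{\mathcal V_z}=g(\xi,z)^{2n+2}\,\Delta(\xi),\tag{4}$$
with $\Delta$ independent of $z$, and therefore polynomial. This is the **characteristic polynomial**. It is homogeneous of degree $2\ell$, where
$$\ell=N+r-n-1=\tfrac{(n+1)(n-2)}2+r$$
is the number of degrees of freedom found in [2].

From now on $u$ is a unit timelike covector with $\Delta(u)\neq0$, that is, the normal of a **non-characteristic** slice. A **direction** is a unit covector $k\perp u$. The **speeds** in that direction are the $2\ell$ roots $\omega$ of $\Delta(\omega u+k)$.

## 4 $n+1$ formalism

### 4.1 Analytic solutions

We use Gaussian coordinates, $g=-dt^2+\gamma_{ij}dy^idy^j$, with $u=dt$ and unknown $U=(\gamma_{ij},\chi^a)$. The constraints are $\mathcal E(u\odot X)=0$. The remaining equations are dynamical.

**Proposition 1.** *Every background with $\Delta(u)\ne0$ is attained at a point of a local analytic solution.*

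*Proof.* Second time derivatives enter $R$ and $D^2\phi_p$ through a factor $u\otimes u$. By (B1) they are absent from the constraints, and the dynamical equations are affine in them. The coefficient of $\partial_t^2U$ is $-\mathcal P(u)|_{\mathcal V_u}$, which is invertible.

Let $\xi=\omega u+k$ and $T\in\mathcal V_u$. Expanding $\mathcal P(\xi)(\xi\odot X,T)=0$ in $\omega$ gives
$$\mathcal P(\xi)(u\odot X,T)=-\omega\,\mathcal P(u)(k\odot X,T)+O(1)\quad(X\perp u),\qquad \mathcal P(\xi)(u\otimes u,T)=\mathcal P(u)(k\otimes k,T).$$
Take $k=dy^1$. Since $\mathcal P(u)$ is invertible, the $n$ momentum constraints have rank $n$ with respect to $\partial_1\partial_tU$. The hamiltonian constraint does not contain $\partial_i\partial_tU$, and has rank one with respect to $\partial_1^2U$.

So the constraints can be solved for $\partial_1^2$ of one component of $U$ and $\partial_1$ of $n$ components of $\partial_tU$. This is a Cauchy–Kovalevskaya (CK) system in $y^1$. The other components, together with the Cauchy data on $y^1=0$, will be called the **free data**. We choose them to match the given jet and solve this system. We then solve the dynamical equations by CK in $t$.

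The Noether identity is $D_\mu\mathcal E^{\mu\nu}=\mathcal E_aD^\nu\chi^a$. It shows that $C^\mu=\mathcal E^{0\mu}$ obeys a linear homogeneous first-order system with principal part
$$(\partial_tC^0+\partial_iC^i,\ \partial_tC^j).\tag{5}$$
Hence $C^\mu\equiv0$. ∎

### 4.2 Ghost-free directions

Fix a direction $k$, and let $\mathcal P(\omega)$ be $\mathcal P(\omega u+k)$ restricted to $\mathcal V_k$. By (4), its determinant vanishes exactly at the speeds.

**Definition.** The direction $k$ is **ghost-free** if all its speeds $\omega_j$ are real and there is a real $\omega_*$, not a speed, such that the forms $(\omega_j-\omega_*)\,\mathcal P'(\omega_j)$ on $\ker\mathcal P(\omega_j)$ are all definite with the same sign.

These forms are the energies of the high-frequency waves, for an observer moving with velocity $\omega_*$. Their signs are the Krein signatures [11].

The usual conditions for the absence of ghosts and gradient instabilities imply this definition. Suppose that eliminating the constrained variables leaves $\omega^2\mathcal K+\omega\mathcal B-\mathcal G$, with $\mathcal K,\mathcal G>0$. Then the speeds are real, and on the kernel $\omega\mathcal P'=\omega^2\mathcal K+\mathcal G>0$.

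Let $\nu(\omega)$ be the number of negative eigenvalues of $\mathcal P(\omega)$.

**Lemma 2.** *Across a real speed of multiplicity $\mu$, $\nu$ changes by at most $\mu$. Equality holds if and only if $\mathcal P'$ is definite on the kernel, and $\nu$ then decreases if this form is positive and increases if it is negative. If $k$ is ghost-free, there are non-zero real $\omega',\omega''$, not speeds, with $|\nu(\omega')-\nu(\omega'')|\ge\ell$.*

*Proof.* By Rellich's theorem the eigenvalues can be chosen analytic in $\omega$. Their orders of vanishing add up to $\mu$. The derivatives of the vanishing ones are the eigenvalues of $\mathcal P'$ on the kernel. This proves the first two claims.

If $k$ is ghost-free, one side of $\omega_*$ contains at least $\ell$ speeds, and all the jumps on that side have the same sign. We may move $\omega_*$ slightly so that it is non-zero. ∎

### 4.3 Weak coupling

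A **model** is a symbol (3) with $\mathbf B=1$, with $\mathbf P_1=1$ if $r\ge1$, and with arbitrary $P_2,\dots,P_r$. A background is **close to a model** if the coefficients of its symbol are close to those of the model, after multiplication by a non-zero constant and a linear change of $\psi$.

For non-degenerate $f$, this is implied by the usual weak coupling condition
$$|\phi_p|\,|R|^{p-1}+|D^2\phi_p|\,|R|^{p-2}\ll|\phi_1|\qquad(p\ge2),$$
and the model has $\mathbf P_a=R^{a-1}$.

By (B3), a model with $r\ge1$ reads on $\xi^\perp$
$$|\xi|^2\big[(\operatorname{tr}h)^2-\operatorname{tr}h^2+4\psi^1\operatorname{tr}h\big]+4\sum_{a\ge2}\psi^a\operatorname{tr}(\pi_ah).\tag{6}$$
For unit timelike $\xi$, eliminate first $(\psi^1,\operatorname{tr}h)$ and then the trace-free part of $h$. By homogeneity, we get for all $\xi$
$$\Delta=c\,(|\xi|^2)^{\ell-2r+2}\det G,\qquad G_{ab}=\operatorname{tr}(\pi_a\pi_b)-\tfrac1n\operatorname{tr}\pi_a\operatorname{tr}\pi_b\quad(2\le a,b\le r),\tag{7}$$
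with $c\ne0$. For $r=2$, $\det G$ is a quartic, which we call $Q$. It does not change when a multiple of $gg$ is added to $P_2$.

## 5 $f(\text{Lovelock})$ characteristics: the calculation

### 5.1 The sign of the energy

The following obstruction is topological, in the spirit of [12].

**Lemma 3.** *Given algebraic curvature tensors $P_1$ and $P_2$, there are a direction $k$ and a non-trivial linear combination $P_0$ of them such that $P_0(u,k,\cdot,k)=0$.*

*Proof.* Over the projective space of $u^\perp$, consider the rank $n$ bundle whose fibre at $[k]$ is $k^\perp\subset\mathbb R^{n+1}$. It is a complement of the tautological line bundle. Its total Stiefel–Whitney class is therefore $(1+\alpha)^{-1}$, where $\alpha$ generates $H^1(\mathbb{RP}^{n-1};\mathbb Z_2)$. In particular $w_{n-1}=\alpha^{n-1}\neq0$.

The vectors $P_a(u,k,\cdot,k)$ are even in $k$ and orthogonal to $k$, so they are sections of this bundle. Two everywhere independent sections would force $w_{n-1}=0$. ∎

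**Lemma 4.** *Let $r\ge2$. There is a direction for which the values of $\nu$, at non-zero $\omega$ that are not speeds, lie in an interval of length $\ell-1$. If $\langle\mathbf B\,\Xi\,hh\rangle$ is close to a non-zero multiple of $\langle\Xi\,hh\rangle$, this holds for every direction.*

*Proof.* If a non-degenerate form is non-positive on a subspace of dimension $j$, it has at least $j$ negative eigenvalues. The same holds with the signs reversed.

Let $\mathcal U=\{u\odot X:X\perp k\}\subset\mathcal V_k$, which has dimension $n$. In $\langle\mathbf B\,\Xi\,(u\odot X)(u\odot Y)\rangle$, the terms that survive (B1) already contain $u$ once above and once below. So the restriction of $\mathcal P(\omega)$ to $\mathcal U$ does not depend on $\omega$, and has $u\otimes u$ in its radical.

For a scalar polarisation $\psi_0$, put $P_0=\psi_0^aP_a$. Then $\mathcal P(\omega)(\psi_0,\psi_0)=0$, and
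$$\mathcal P(\omega)(u\odot X,\psi_0)=4P_0(u,k,X,k)+4\omega\,P_0(u,k,X,u).\tag{8}$$

Choose $k$ and $\psi_0\ne0$ by Lemma 3. The first term of (8) vanishes, and the second vanishes for $X=u$. Consider $\mathcal P(\omega)$ on $\mathcal U\oplus\mathbb R\psi_0$, for $\omega\ne0$. In a basis containing $\psi_0/\omega$, its matrix is independent of $\omega$, and $u\otimes u$ is in its radical.

Let this matrix have $a$ positive, $b$ negative and $z\ge1$ zero eigenvalues, so that $a+b+z=n+1$. Then
$$b+z\le\nu\le N+r-a-z .$$
This interval has length $\ell-z\le\ell-1$.

For the second claim, normalise the multiple to $1$ and take any $k$. For $\mathbf B=1$ and $X\perp u,k$, the form on $\mathcal U$ equals $2|X|^2$. So it is non-negative on $\mathcal U$ when $\mathbf B$ is close to $1$. Since $r\ge2$, we can choose $\psi_0\neq0$ with $P_0(u,k,u,k)=0$. By (8), the form then vanishes on the plane spanned by $u\otimes u$ and $\psi_0$. Hence $2\le\nu\le N+r-n$, an interval of length $\ell-1$. ∎

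### 5.2 The quartic in even dimension

Let $P=P_2$. Call a real covector $\xi\neq0$ **umbilic** if, for some $\lambda$,
$$P(X,\xi,X,\xi)=\lambda|\xi|^2|X|^2\quad\text{for all }X\perp\xi .$$
A given non-null $\xi$ is umbilic under $N-1$ independent linear conditions on $P$, and a null one under $N-n$. These covectors form projective sets of dimensions $n$ and $n-1$. For $n\geq3$ we have $N-1>n$ and $N-n>n-1$. So the tensors having an umbilic covector form a semi-algebraic set of positive codimension.

**Lemma 5.** *If $n$ is odd and $P$ has no umbilic covector, then $Q(u)>0$, and $Q(\omega u+k)$ has a non-real root for some direction $k$.*

*Proof.* $Q(u)$ is the squared Euclidean norm of the trace-free part of $\pi(u)$, so it is positive.

Fix $k$, and add a multiple of $gg$ to $P$ so that $P(u,k,u,k)=0$. Let $\xi=\omega u+k$. The space $\xi^\perp$ is spanned by $\eta=u+\omega k$ and the vectors $A\perp u,k$. We have
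$$|\eta|^2=\omega^2-1,\qquad \eta\wedge\xi=(1-\omega^2)\,u\wedge k .$$
Hence $\pi(\eta,\eta)=0$ and $\pi(\eta,A)=(1-\omega^2)v(A)$, where $v(A)=P(u,k,A,\xi)$. The vector $v$ is not affected by the added multiple of $gg$.

Let $Y$ be the restriction of $\pi$ to the $(n-1)$-dimensional space of the $A$'s. Then
$$Q(\omega u+k)=\Big[\operatorname{tr}Y^2-\tfrac1n(\operatorname{tr}Y)^2\Big]-2(1-\omega^2)|v|^2,\tag{9}$$
and the square bracket is positive definite in $Y$.

Suppose that all the roots are real for all $k$. The largest root $\omega(k)$ is continuous, so $v$ evaluated at $\omega(k)$ is a continuous tangent vector field on $S^{n-1}$. As $n-1$ is even, it vanishes at some $k$. There (9) gives $Y=0$, so $\xi$ is umbilic. This is a contradiction. ∎

### 5.3 The quartic for Einstein curvature

**Lemma 6.** *Let $n\ge3$ and $P=W+\lambda gg$, where $W$ is a Weyl tensor with electric part $E=W(\cdot,u,\cdot,u)\neq0$. If $Q(\omega u+k)$ has only real roots for all $k$, then $W(L,\cdot,\cdot,\cdot)=0$ for some null vector $L\ne0$.*

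*Proof.* We may take $\lambda=0$, so that $Q=\operatorname{tr}\pi^2$. In an orthonormal frame with $e_0=u$, set
$$T_{ijl}=W_{i0jl}+W_{j0il},\qquad z_l=E^{ij}T_{ijl}.$$
Expanding $Q=a_4\omega^4+a_3\omega^3+a_2\omega^2+\dots$ gives
$$a_4=|E|^2,\qquad a_3=2\,z\cdot k,\qquad a_2=|T_{ijl}k^l|^2+2E^{ij}W_{iljm}k^lk^m-2|Ek|^2 .$$
Since $W$ is trace-free, $\sum_lW_{iljl}=E_{ij}$. Therefore $\sum_la_2(e_l)=|T|^2$.

A quartic with real roots satisfies $3a_3^2\ge8a_4a_2$, with equality only if its four roots coincide. Summing over $k=e_1,\dots,e_n$, we get
$$|z|^2\ge\tfrac23|E|^2|T|^2.\tag{10}$$

On the other hand, the totally symmetric part of $T$ vanishes. Let $\hat z$ be a unit vector with $z=|z|\hat z$. The totally symmetric part of $E\otimes\hat z$ has squared norm $\frac13(|E|^2+2|E\hat z|^2)$. We may subtract it from $E\otimes\hat z$ in the scalar product $|z|=(E\otimes\hat z)\cdot T$. The Cauchy–Schwarz inequality then gives
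$$|z|^2\le\tfrac23\big(|E|^2-|E\hat z|^2\big)|T|^2.\tag{11}$$

So (10) and (11) are equalities. As the spatial frame is arbitrary, the four roots coincide for every $k$. Thus $Q(\xi)=g(L,\xi)^4$ for some real $L\neq0$.

The same computation now applies to every unit timelike $u'$ that is neither orthogonal nor parallel to $L$. For such $u'$, the vector $z$ is a non-zero multiple of the part of $L$ orthogonal to $u'$. Equality in (10) and (11) forces $Ez=0$, that is, $W(\cdot,u',L,u')=0$.

This identity holds on an open set of $u'$, hence for all $u'$. So $W(X,Y,L,Z)$ is totally antisymmetric in $X,Y,Z$, and it vanishes by the Bianchi identity. Finally $g(L,L)^4=Q(L)=0$. ∎

In Lemmas 5 and 6, non-real roots occur for an open set of directions. If all of them were multiple, $Q$ would have a repeated factor with non-real roots. So some non-real root is **simple**, unless $Q$ is a multiple of the square of a quadratic form.

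### 5.4 Higher rank

**Lemma 7.** *Let $2\le r\le p_n$. Let $S$ be diagonal in an orthonormal frame with $e_0=u$, with generic real eigenvalues $s_0,\dots,s_n$. For the model $\mathbf P_a=S^{a-1}$, we have $\det G(u)>0$, and $\det G(\omega u+e_1)$ has $4(r-1)$ simple non-real roots.*

*Proof.* Let $S_\xi$ be the restriction of $S$ to $\xi^\perp$. By (B3), $\pi_{q+1}=q!\,|\xi|^2T_q(S_\xi)$. The Newton tensor $T_q$ is a polynomial in $S_\xi$ of degree $q$, with leading coefficient $\pm1$. So $\det G$ is a positive multiple of $(|\xi|^2)^{2(r-1)}\Gamma_r$, where
$$\Gamma_r=\det(m_{i+j})_{0\le i,j<r}=\sum_{|I|=r}\ \prod_{i<j\in I}(\lambda_i-\lambda_j)^2 .$$
Here $\lambda_1,\dots,\lambda_n$ are the eigenvalues of $S_\xi$, and $m_j$ are their power sums. In particular $\det G(u)>0$.

For $\xi=\omega u+e_1$, the eigenvalues are $s_2,\dots,s_n$ and
$$s=\frac{s_0-\omega^2s_1}{1-\omega^2}.$$
Since $n-1\ge r$, $\Gamma_r$ is a polynomial of degree $2(r-1)$ in $s$ which is positive for real $s$. Each of its roots gives a non-real value $\omega^2=(s-s_0)/(s-s_1)$.

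It remains to see that these roots are simple. As $2r-2\le n$, the power sums $m_1,\dots,m_{2r-2}$ are algebraically independent. Now $\Gamma_1=n$, and $\Gamma_r$ equals $m_{2r-2}\Gamma_{r-1}$ plus terms without $m_{2r-2}$. By induction, $\Gamma_r$ has no repeated factor as a polynomial in the $m_j$.

The map $(\lambda_i)\mapsto(m_1,\dots,m_n)$ is locally invertible off the hyperplanes $\lambda_i=\lambda_j$, and $\Gamma_r$ does not vanish identically on any of them. So $\Gamma_r$ has no repeated factor in the $\lambda_i$ either. Its discriminant in $s$ is therefore non-zero for generic $s_2,\dots,s_n$. ∎

## 6 $f(\text{Lovelock})$ characteristics: results and applications

### 6.1 Results

**Theorem A (energy).** *Let $n\ge3$, and consider any background and any non-characteristic slice.*

1. *If $r\ge2$, at least one direction is not ghost-free. No assumption on the coupling is needed.*
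2. *If $r\ge2$ and the background is close enough to a model, no direction is ghost-free.*
3. *If $r\le1$ and the background is close enough to a model, every direction is ghost-free.*

*Proof.* Parts 1 and 2 follow from Lemmas 2 and 4.

For part 3, consider the model. The form $-|\xi|^2\operatorname{tr}h^2$ on trace-free $h$ is positive for timelike $\xi$. For spacelike $\xi$ it has $N-n$ negative eigenvalues. Including the trace and the scalar, if there is one, we get $\nu(\pm2)=1$ and $\nu(0)=N-n+r=\ell+1$.

These values persist near the model, uniformly in $k$. By Lemma 2, each of the intervals $(-2,0)$ and $(0,2)$ contains exactly $\ell$ speeds, and $\omega\mathcal P'$ is positive definite on each kernel. ∎

**Theorem B (non-real speeds).** *Let $f$ be non-degenerate of order $r\ge2$. Some direction has a non-real speed in each of the following cases.*

1. *$r=2$, $n+1$ is even, and the background is close enough to a model whose tensor $P_2$ has no umbilic covector. This covers all curvature tensors outside a set of positive codimension.*
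2. *$r=2$, $n\geq3$, and the background is close enough to a model with Einstein curvature, whose Weyl tensor has non-zero electric part and is annihilated by no null vector.*
3. *$r$ and $n$ are arbitrary, and the background lies in a certain open set. This set accumulates at every maximally symmetric solution $R=\kappa gg$ whose effective coupling*
$$\alpha=\sum_{2p\le n}p\,\phi_p\,\kappa^{p-1}\frac{(n-2)!}{(n-2p)!}$$
*is non-zero.*

*The speed can be chosen simple in case 3. The same is true in cases 1 and 2 unless the quartic $Q$ of the model is a multiple of a square, which does not happen for generic curvature in case 1.*

*Proof.* As long as $\Delta(u)\neq0$, non-real roots and simple roots persist under small changes of the symbol. Cases 1 and 2 therefore follow from (7) and Lemmas 5 and 6.

For case 3, take $R=\kappa gg+\epsilon Sg$ with $S$ as in Lemma 7. Set $D\phi_p=0$, and $D^2\phi_p=0$ for $p\ge2$. By Section 3.2 this defines backgrounds which tend to the maximally symmetric one as $\epsilon\to0$.

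By (B2), $\langle\mathbf B\,\Xi\,hh\rangle$ tends to $\alpha\langle\Xi\,hh\rangle$. Also by (B2), for $\epsilon\neq0$ the forms $\langle R^{a-1}\Xi h\rangle$ and $\langle S^{a-1}\Xi h\rangle$ are related by a triangular matrix independent of $\xi$. It is invertible because $2r\le n+1$. So the symbols tend to the model of Lemma 7.

Finally, Lemma 7 with $r=2$ provides a curvature tensor for which $Q$ is not a multiple of a square. Being one is therefore a proper algebraic condition. ∎

By Proposition 1, all these backgrounds occur in exact solutions. The next theorem shows that the non-real speeds are removed neither by the constraints nor by the choice of gauge. Write $\|U\|_m$ for the $C^m$ norm of $(U,\partial_tU)$ on $\{0\}\times B$, where $B$ is a ball of the initial slice.

**Theorem C (Hadamard ill-posedness).** *Let $\bar U$ be an analytic solution with $\Delta(u)\ne0$ and a simple non-real speed at the origin. There are a ball $B$ centred at the origin and constants $T,\sigma,c>0$ with the following properties.*

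1. *For large $\lambda$, the linearised equations, constraints included, have complex-valued analytic solutions $Z_\lambda$ on $(-T,T)\times B$ such that, for all $m$,*
$$\|Z_\lambda\|_m\le C_m\lambda^{m+1},\qquad |Z_\lambda(t,0)|\ge c\,e^{\sigma\lambda t}\quad(0\le t<T).$$
2. *For all $m$, all $K$ and all $t\in(0,T)$, the full equations have analytic solutions $U$ on $(-T,T)\times B$, arbitrarily $C^\infty$-close to $\bar U$, such that*
$$|U-\bar U|(t,0)>K\,\|U-\bar U\|_m .$$

Gaussian coordinates are determined geometrically by the initial slice, so the statement is gauge invariant. The proof is in Appendix A.

### 6.2 Applications

**Four-dimensional $f(\mathrm R,\text{Gauss-Bonnet})$ gravity.** For $n=3$ we have $\langle R\,\Xi\,hh\rangle=0$. The metric block of the symbol is $\langle C\,\Xi\,hh\rangle$, where
$$C=\phi_1g-4D^2\phi_2$$
is the effective metric of [7]. The only smallness condition is then that $C$ be close to a non-zero multiple of $g$.

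By Section 3.2, $C$ can be chosen freely. So every non-degenerate theory has ill-posed solutions through almost every curvature tensor in its domain. Theorem B.2 covers the Petrov types I, II, D and III, and in particular the curvature of Kerr.

For the curvature of Schwarzschild and a static observer, split $k$ into its radial and angular parts. Put $x=k_\parallel^2-\omega^2$ and $y=k_\perp^2$. The eigenvalues of $\pi$ are proportional to $2x-y$, $2y-x$ and $-x-y$. Hence $Q\propto x^2-xy+y^2$, and the model has the dispersion relation
$$\omega^2=k_\parallel^2-e^{\pm i\pi/3}\,k_\perp^2 .$$
The radial speeds are real, in agreement with [9]. Every other direction is unstable.

**$\mathrm R+f(\text{Gauss-Bonnet})$ gravity.** Here $r=1$ but $\mathbf P_1\propto R$, so Theorem A.3 need not apply. For $\mathbf B=1$ and Ricci-flat curvature, eliminating $h$ gives $\Delta\propto(|\xi|^2)^{\ell-2}\operatorname{tr}\pi^2$. By Lemma 6, the conclusion of Theorem B.2 holds for these theories near Ricci-flat curvature.

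**Strong coupling.** The weak coupling assumption cannot be dropped from Theorem B.1.

**Proposition D.** *For $n=3$ and every non-degenerate $f$ of order $2$ whose domain contains a constant curvature tensor, there is a non-empty open set of backgrounds on which all eight speeds are real in every direction. One pair of modes is a ghost.*

The example is in Appendix B.

## 7 Conclusion

The constraints and the dynamical equations of $f(\text{Lovelock})$ gravity can be solved locally in the analytic class. When the Hessian has rank at least two, the theory is never ghost-free on a non-characteristic background. This extends the results of [8,9] to all backgrounds, dimensions and couplings. At weak coupling the defect becomes ill-posedness, in the cases listed in Theorem B.

Some questions remain open. We have not shown that non-real speeds are generic when $r\ge3$, or in odd dimension for arbitrary Ricci curvature. In those cases we have Theorem A and the open sets of Theorem B. Theorem A.3 and Proposition D concern the symbol only, and we do not deduce well-posedness from them.

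All our statements concern the exact field equations at high frequency. They do not exclude using these theories as effective theories below a cut-off.

## Appendix

### A. Proof of Theorem C

The link between non-real speeds and instability is the Lax–Mizohata phenomenon [13,14]; see [15] for nonlinear determined systems. We use convergent progressing waves, as in Ludwig [16], and keep track of the constraints.

*Phase.* Let $\mathcal L$ be the linearised dynamical operator. Its symbol is $-\mathcal P|_{\mathcal V_u}$, with determinant $\omega^{2n+2}\Delta$ up to a non-zero factor. Choose the simple root with $\operatorname{Im}\omega<0$, and extend it holomorphically. By CK, solve
$$\partial_t\theta=\omega(t,y,\partial_y\theta),\qquad\theta(0,y)=k\cdot y .$$
Then $\theta$ is real on the initial slice, and $\operatorname{Im}\theta(t,0)\le-\sigma t$ for some $\sigma>0$ and all small $t\ge0$.

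*Amplitudes.* For any function $F$ of one variable,
$$\mathcal L\big(aF(\theta)\big)=Aa\,F''+\mathcal L_1a\,F'+\mathcal La\,F,$$
where $\mathcal L_1$ has order one. Since the root is simple, the symmetric matrix $A$ has corank one. Let $\varrho$ be a holomorphic vector spanning its kernel. Simplicity also gives $\varrho^T\partial_\omega A\,\varrho\ne0$. So $\varsigma\mapsto\varrho^T\mathcal L_1(\varsigma\varrho)$ is a transport operator transverse to $t=0$. After a holomorphic change of the $y$'s and multiplication by non-vanishing factors, it becomes $\partial_t$.

We solve
$$Aa_j+\mathcal L_1a_{j-1}+\mathcal La_{j-2}=0\quad(j\ge0),\qquad a_{-1}=a_{-2}=0,\tag{12}$$
with $a_j=\varsigma_j\varrho+b_j$. The term $b_j$ is obtained by applying a fixed holomorphic partial inverse of $A$ to $-\mathcal L_1a_{j-1}-\mathcal La_{j-2}$. The function $\varsigma_j$ solves the compatibility condition
$$\varrho^T(\mathcal L_1a_j+\mathcal La_{j-1})=0,$$
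with $\varsigma_0=1$ and $\varsigma_j=0$ for $j\ge1$ at $t=0$.

*Convergence.* On the complex domain $d:=\rho_0-|t|-\max|y^i|>0$, with $\rho_0\le1$ small, set $[a]_j=\sup d^j|a|$. Cauchy's inequality and integration in $t$ give
$$[\partial a]_{j+1}\le e(j+1)[a]_j,\qquad \Big[\int_0^ta\Big]_j\le\frac{[a]_{j+1}}j\quad(j\ge1).$$
Hence
$$[b_j]_j\le C\big(j[a_{j-1}]_{j-1}+j^2[a_{j-2}]_{j-2}\big),\qquad [\varsigma_j]_j\le C\big([b_j]_j+j[a_{j-1}]_{j-1}\big).$$
By induction, $|a_j|\le C_1^{j+1}j!$ on a smaller neighbourhood.

Fix $\rho<1/(4C_1)$, and restrict to a complex neighbourhood where $|\theta|<\rho/2$. Let $F_0(z)=e^{i\lambda z}$, let $F_{-1}$ and $F_{-2}$ be its first two derivatives, and let $F_j(z)=\int_{i\rho}^zF_{j-1}$ for $j\ge1$. The series
$$Z_\lambda=\sum_{j\ge0}a_jF_j(\theta)=a_0e^{i\lambda\theta}+\int_{i\rho}^{\theta}\sum_{j\ge1}a_j\frac{(\theta-w)^{j-1}}{(j-1)!}\,e^{i\lambda w}\,dw$$
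converges on a neighbourhood independent of $\lambda$, and $\mathcal LZ_\lambda=0$ by (12).

Along the segment from $\theta$ to $i\rho$, $\operatorname{Im}w$ increases linearly, by at least $\rho/2$ in total. So
$$Z_\lambda=e^{i\lambda\theta}\big(a_0+O(1/\lambda)\big),\qquad a_0(0)\neq0 .$$
This gives the lower bound. Cauchy's inequality on polydiscs of radius $1/\lambda$ gives the bound on the data.

*Constraints.* The linearised constraints of $Z_\lambda$ form a series $\sum_{j\ge-2}c_jF_j(\theta)$. By (12) and the linearised Noether identity, this series is annihilated, coefficient by coefficient, by an operator with principal part (5). The symbol of that operator at $d\theta$ has determinant $(\partial_t\theta)^{n+1}\ne0$. The first non-zero $c_j$ would lie in its kernel, so all the $c_j$ vanish. This proves part 1.

*Nonlinear solutions.* Given $m$, $K$ and $t$, take $\lambda$ large. Let $Z$ be the real part of a suitable constant multiple of $Z_\lambda$, so that $|Z(t,0)|>2K\|Z\|_m$. It extends holomorphically to a neighbourhood independent of $\lambda$.

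Add $s$ times the free data of $Z$ to the free data of $\bar U$, and apply the construction of Proposition 1. The domain of a CK solution depends only on the complex domain of the data and on their bounds. So, for $s$ small enough depending on $\lambda$, we get solutions $U^s$, analytic in $s$, on a neighbourhood independent of $\lambda$. We choose $B$ and $T$ so that $[-T,T]\times\bar B$ lies inside it.

By uniqueness in the two linearised CK problems, $\partial_sU^s|_{s=0}=Z$. Part 2 follows by taking $s$ small. ∎

### B. Proof of Proposition D

Take $C=\operatorname{diag}(-\epsilon,1,1,1)$ in an orthonormal frame with $e_0=u$. Let $P_2$ have the components
$$P_{0i0j}=E_{ij}=\operatorname{diag}(1,0,-1),\qquad P_{0ijl}=0,\qquad P_{ijlm}=a(\delta_{il}\delta_{jm}-\delta_{im}\delta_{jl}),\qquad a=\tfrac{11}{10}.$$
Only the span of $gg$ and $P_2$ matters. By Sections 3.2 and 3.3, this is realised by a background whose curvature is arbitrarily close to a given constant one.

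On $\mathcal V_k$ write $h=x\,u\otimes u+u\odot w+\tau\mathbb 1+\mathring h$. Here $w$, the identity $\mathbb 1$ and the trace-free tensor $\mathring h$ live on the plane orthogonal to $u$ and $k$. Let $\mathring E$ be the trace-free part of $E$ on that plane, and set
$$y=\omega^2,\qquad e=E(k,k)\in[-1,1],\qquad v=Ek-ek .$$
Then $|\mathring E|^2+2|v|^2=2-\frac32e^2$, and
$$\langle C\,\Xi\,hh\rangle=(y-\epsilon)(|\mathring h|^2-2\tau^2)+2|w|^2-4x\tau,$$
$$\operatorname{tr}(\pi_1h)=-x-2(y-1)\tau,\qquad \operatorname{tr}(\pi_2h)=ex-2\omega\,v\cdot w+y\,\mathring E\cdot\mathring h+(2a-ye)\tau .$$

Eliminating $(\psi^1,x)$ contributes one negative eigenvalue and leaves the metric block
$$B_1=(y-\epsilon)|\mathring h|^2+2|w|^2+2(3y-4+\epsilon)\tau^2 .$$
The Schur complement for $\psi^2$ is $-4M$, where
$$M=\frac{y^2|\mathring E|^2}{y-\epsilon}+2y|v|^2+\frac{\big(2a-(3y-2)e\big)^2}{2(3y-4+\epsilon)} .$$
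So $\nu$ is $1$ plus the number of negative eigenvalues of $B_1$, plus $1$ more if $M>0$.

For $\epsilon=0$ and $\zeta=\frac32y-1\in(-1,1)$,
$$(1-\zeta)M=(1-\zeta^2)\big(\tfrac43-e^2\big)-(a-\zeta e)^2 .$$
At $\zeta=\frac34ae$, which defines a value $y_1(k)$, the right side equals $\frac34(\frac43-e^2)(\frac43-a^2)>0$. As $y\to0$ it tends to $-(a+e)^2\le-\frac1{100}$. So $M<0$ for all $k$ at some fixed small $y_0<\min y_1$. For small $\epsilon>0$ we therefore have, in every direction:

| $y=\omega^2$ | $0$ | $y_0$ | $y_1(k)$ | $2$ |
|---|---|---|---|---|
| negative eigenvalues of $B_1$ | 3 | 1 | 1 | 0 |
| sign of $M$ | $-$ | $-$ | $+$ | $+$ |
| $\nu$ | 4 | 2 | 3 | 2 |

The total variation of $\nu$ is at least $4$ on each half-line $\pm\omega>0$. Since $2\ell=8$, Lemma 2 shows that $\Delta(u)\neq0$ and that all the speeds are real. The pair with $y_0<\omega^2<y_1$ has energy of the opposite sign to the others. By compactness of the sphere of directions, these values of $\nu$ persist on all nearby backgrounds. ∎
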